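\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hs}{\hat\sigma}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dv}{div}

\title{Tuning Approximate Message Passing and LASSO\\ over an Infinite Horizon}
\author{Claude}
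\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $y=X\beta_o+w$, where $X$ is an $n\times p$ Gaussian matrix and $p$ is proportional to $n$. Mousavi, Maleki and Baraniuk proposed to choose each threshold of approximate message passing (AMP) by minimizing Stein's unbiased risk estimate (SURE). They proved that a smoothed version of this rule is consistent at any fixed iteration. Three questions remain: (i) Is smoothing needed? (ii) How accurate is the rule? (iii) What happens if the dimension is fixed and the algorithm is never stopped?

We prove that, under a stability condition, state evolution holds with error $n^{-1/2}\log^5n$ simultaneously for all iterations and all threshold sequences, however they depend on the data. The best earlier result for this algorithm covers $n/\log^4n$ iterations, with error $(t\log^2n/n)^{1/3}$ at iteration $t$. For noisy measurements we deduce that unsmoothed SURE finds the optimal thresholds at rate $n^{-1/3}$ and attains the optimal mean square error at rate $n^{-1/2}$, up to logarithms and uniformly over all iterations. Neither exponent can be improved. After $O(\log n)$ steps the iterates stay forever near the optimally tuned LASSO estimate. For noiseless measurements, slightly enlarged SURE thresholds give exact recovery in finite dimension, up to the Donoho--Tanner phase transition.
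\end{abstract}

\section{Introduction}

\subsection{Motivation}
We wish to estimate $\beta_o\in\R^p$ from $y=X\beta_o+w\in\R^n$. Two standard methods are the LASSO,
\[
\hat\beta^\lambda=\arg\min_\beta\ \tfrac12\|y-X\beta\|_2^2+\lambda\|\beta\|_1,
\]
and the AMP algorithm of \cite{DMM09}. Starting from $\beta^0=0$ and $z^0=y$, AMP computes
\begin{equation}\label{eq:amp}
u^t=\beta^t+X^*z^t,\qquad \beta^{t+1}=\eta(u^t;\tau^t),\qquad
z^{t+1}=y-X\beta^{t+1}+\frac{\|\beta^{t+1}\|_0}{n}\,z^t,
\end{equation}
where $\eta(u;\tau)=(|u|-\tau)_+\sign(u)$ acts on each coordinate.

For Gaussian $X$, fixed $t$ and large $p$, the vector $u^t$ behaves like $\beta_o$ plus white noise, with a variance given by a scalar recursion called state evolution \cite{BM11}. Mousavi, Maleki and Baraniuk \cite{MMB} used this to select $\tau^t$ by SURE \cite{St81,DJ95}. Their consistency theorem concerns a fixed iteration and has no rate. It requires a known compact set containing the optimal threshold, and it smooths $\eta$ with a bandwidth that tends to zero after $p\to\infty$. They conjectured that the smoothing is unnecessary.

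A user of AMP takes the limits in the opposite order: the matrix is given and the algorithm keeps running. The same matrix is then reused indefinitely, and both the threshold and the coefficient $\|\beta^{t+1}\|_0/n$ are discontinuous functions of it. We show that state evolution remains accurate forever in this setting, and we determine the accuracy of the tuning rule.

\subsection{Related work on parameter tuning and long runs}
Earlier results are of three kinds.
\begin{itemize}
\item[(i)] \emph{Data-driven tuning.} Miolane and Montanari \cite{MM} justified several rules for choosing $\lambda$ in a compact interval. Their error bounds for the tuning criteria are of order $n^{-1/6}$, up to logarithms. Bellec and Tan \cite{BT} constructed $\sqrt n$-consistent risk estimates for a fixed number of steps of general iterative algorithms.

\item[(ii)] \emph{Growing horizons.} Rush and Venkataramanan \cite{RV} proved state evolution for $t=o(\log n/\log\log n)$. The closest work to ours is by Li and Wei \cite{LW}. For soft thresholding AMP, tuned to match the optimal LASSO, they obtain a Gaussian approximation with error $(t\log^2n/n)^{1/3}$ for $t\lesssim n/\log^4n$. Their risk error after logarithmically many steps is $n^{-1/3}\log n$. For phase retrieval, Chen, Shen and Xu \cite{CSX} obtain error $t/\sqrt n$ for $t\lesssim n^{1/3}$, up to logarithms. These arguments use up a new Gaussian direction at each step, so they cannot go beyond $n$ steps.

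\item[(iii)] \emph{Fixed dimension.} Ma, Kang, Silverstein and Baron \cite{MKSB} point out that the behavior of AMP for LASSO as $t\to\infty$ in finite dimension is unknown. They prove local stability of a modified algorithm. In $\mathbb Z_2$-synchronization, where the nonlinearity is smooth, finite-dimensional convergence has been studied through local convexity of a free energy \cite{CFM}.
\end{itemize}

Our proof borrows several tools. The Gaussian representation in Lemma~\ref{lem:gauss} is the conditioning technique of \cite{Bo,BM11}, in a form close to that of \cite{LW}. Gaussian integration by parts with Jacobians of an estimator is used in \cite{BZ,BT}, and we combine it with Stein's method \cite{St72}. Reconstructing a trajectory from a few of its observables resembles the determining modes of Foias and Prodi \cite{FP}. The exponent $1/3$ arises as in \cite{KP}.

\section{Framework}

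\subsection{Notation}
The entries of $X$ are iid $N(0,1/n)$, $X^*$ is the transpose, and $\delta=n/p$. The vectors $\beta_o$ and $w$ are deterministic and not both zero. If they are random and independent of $X$, we condition on them. For vectors of any length we put
\[
\ip{a,b}=\frac1n\sum_ia_ib_i,\qquad \|a\|=\ip{a,a}^{1/2},\qquad \ip a=\frac1n\sum_ia_i ,
\]
and $O(\cdot)$ refers to this norm. The Euclidean norm is $\|\cdot\|_2$. For matrices, $\|\cdot\|$ and $\|\cdot\|_F$ are the operator and Frobenius norms. Let $\sigma_w=\|w\|$ and $\hs_t=\|z^t\|$. The variable $B$ has the empirical distribution of $\beta_o$, and $W$ is an independent standard normal variable with density $\phi$. Throughout,
\[
\eps=n^{-1/2}\log^5n .
\]
We fix $K\ge2$ and assume $1/K\le\delta\le K$. The constants $c,C>0$ and the $o(1)$ terms depend only on the fixed parameters of a statement, and never on $t$. We assume that $n$ is large in terms of these parameters. \emph{With high probability} means with probability at least $1-Ce^{-\log^2n}$.

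\subsection{State evolution for AMP and LASSO}
For $\sigma>0$ and $\tau\in[0,\infty]$ define
\begin{gather*}
R(\sigma,\tau)=\E\big(\eta(B+\sigma W;\tau)-B\big)^2,\qquad
\Psi(\sigma,\tau)=\sigma_w^2+R(\sigma,\tau)/\delta,\\
b(\sigma,\tau)=\bP(|B+\sigma W|>\tau)/\delta .
\end{gather*}
If $\beta_o\neq0$, then $R(\sigma,\cdot)$ has a unique minimizer $\tau^*(\sigma)$. The optimal thresholds are given by
\begin{equation}\label{eq:se}
\sigma_0^2=\sigma_w^2+\E B^2/\delta,\qquad \tau^{*,t}=\tau^*(\sigma_t),\qquad \sigma_{t+1}^2=\Psi(\sigma_t,\tau^{*,t}).
\end{equation}
It is shown in \cite{MMB} that this greedy choice minimizes the predicted risk at every horizon.

A sequence of instances is \emph{converging} if $\delta$ and $\sigma_w$ converge, and the law of $B$ converges to a law $p_\beta$ weakly and in second moment. Suppose that the limits of $\delta$ and $\sigma_w$ are positive and that $p_\beta$ is not the point mass at zero. Then, for every $\lambda>0$, the equations
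\begin{equation}\label{eq:lasso}
\sigma^2=\Psi(\sigma,\tau),\qquad \lambda=\tau\big(1-b(\sigma,\tau)\big),
\end{equation}
written for the limiting parameters, have a unique positive solution, and $\|\hat\beta^\lambda-\beta_o\|_2^2/p\to R(\sigma,\tau)$ almost surely \cite{BM12,MM}.

\section{Main contributions}

\subsection{The path of AMP at all iterations}
State evolution predicts that one step multiplies a generic small perturbation by $\sqrt b$, and the noise level by $\sqrt\Psi/\sigma$. Our hypothesis asks that perturbations decay relative to the noise level.

\begin{definition}\label{def:stable}
Fix $\rho\in(0,1)$. A threshold sequence is \emph{stable up to time $t$} if $\hs_s>0$ and $K^{-2}\le\Psi(\hs_s,\tau^s)/\hs_s^2\le K^2$ for all $0\le s<t$, and
\[
\prod_{s=i}^{j-1}\left(\frac{\hs_s^2\,b(\hs_s,\tau^s)}{\Psi(\hs_s,\tau^s)}\right)^{1/2}\le K\rho^{j-i}\qquad(0\le i\le j\le t).
\]
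\end{definition}

\begin{theorem}\label{thm:se}
With high probability, the following hold simultaneously for every $t\ge0$ and every threshold sequence that is stable up to time $t$.
\begin{itemize}
\item[(i)] We have $\hs_t>0$ and, for every interval $I\subset\R$,
\[
\Big|\frac1p\#\{i:u_i^t\in I\}-\bP(B+\hs_tW\in I)\Big|\le\eps\,\min\Big(1,\ \frac{|I|}{\hs_t}+\eps^{2/3}\Big)^{1/2}.
\]
\item[(ii)] If $\Psi(\hs_t,\tau^t)\le K^2\hs_t^2$, then
\[
\Big|\frac1p\|\beta^{t+1}-\beta_o\|_2^2-R(\hs_t,\tau^t)\Big|+\big|\hs_{t+1}^2-\Psi(\hs_t,\tau^t)\big|\le C\eps\,\hs_t^2 .
\]
\end{itemize}
\end{theorem}
The proof is in Section~\ref{sec:pfse}. One event serves all threshold sequences, so the thresholds may depend on $X$ and $y$ in any way. No sparsity or moment condition is placed on $\beta_o$, and the noise need not be Gaussian.

\begin{remark}
At a fixed point of state evolution each factor in Definition~\ref{def:stable} equals $\sqrt b$. By \eqref{eq:lasso}, the condition $b<1$ says exactly that $\lambda>0$. For the tuning rules below, stability is proved and not assumed.
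\end{remark}

\subsection{Optimal tuning of AMP}
We use SURE with the estimated noise level, with no smoothing and no restriction on the threshold:
\begin{equation}\label{eq:sure}
\hat R_t(\tau)=\frac1p\sum_{i=1}^p\Big(\min(|u_i^t|,\tau)^2+2\hs_t^2\,\I(|u_i^t|>\tau)\Big)-\hs_t^2,\qquad
\hat\tau^t\in\arg\min_{\tau\ge0}\hat R_t(\tau).
\end{equation}
The minimum is attained at $0$ or at some $|u_i^t|$, so it can be found by sorting. From now on the signal is assumed to have bounded energy and not to be asymptotically zero:
\begin{equation}\label{eq:signal}
\E B^2\le K^2,\qquad \bP(|B|\ge1/K)\ge1/K .
\end{equation}

\begin{theorem}\label{thm:tune}
Assume \eqref{eq:signal} and $1/K\le\sigma_w\le K$. Run AMP with $\tau^t=\hat\tau^t$. With high probability,
\[
\sup_{t\ge0}|\hat\tau^t-\tau^{*,t}|\le C\,\frac{\log^{10/3}n}{n^{1/3}},\qquad
\sup_{t\ge0}\Big|\frac1p\|\beta^{t+1}-\beta_o\|_2^2-R(\sigma_t,\tau^{*,t})\Big|\le C\,\frac{\log^5n}{n^{1/2}} .
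\]
If the suprema are restricted to $t\le T$ and $C$ may depend on $T$, the lower bound on $\sigma_w$ is not needed.
\end{theorem}
The proof is in Section~\ref{sec:pftune}. The last sentence of the theorem already gives the consistency result of \cite{MMB} without smoothing. Both exponents are optimal for this rule, even at the first iteration.

\begin{proposition}\label{prop:sharp}
Let $n=p$ and $\beta_o=w=\one$. There is no subsequence along which $\hat\tau^0-\tau^{*,0}=o_P(n^{-1/3})$, and none along which $\|\beta^1-\beta_o\|_2^2/p-R(\sigma_0,\tau^{*,0})=o_P(n^{-1/2})$.
\end{proposition}
The proof is in Section~\ref{sec:pfsharp}.

\subsection{Connection to the optimally tuned LASSO}
Under the assumptions of Theorem~\ref{thm:tune}, the pair $(\sigma_t,\tau^{*,t})$ has a limit $(\sigma_\infty,\tau_\infty)$. Put
\[
\lambda_*=\tau_\infty\big(1-b(\sigma_\infty,\tau_\infty)\big),\qquad
\hat\lambda^t=\hat\tau^{t-1}\big(1-\|\beta^t\|_0/n\big).
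\]

\begin{theorem}\label{thm:lasso}
Assume \eqref{eq:signal} and $1/K\le\sigma_w\le K$, and run AMP with $\tau^t=\hat\tau^t$. Then $\lambda_*\ge c$, and $\lambda_*$ minimizes the risk predicted by \eqref{eq:lasso}. With high probability, for all $t\ge C\log n$,
\[
|\hat\lambda^t-\lambda_*|\le C\eps^{2/3},\qquad \frac1p\|\beta^t-\hat\beta^{\lambda_*}\|_2^2\le C\eps^{4/3}.
\]
\end{theorem}

The limits in $t$ and $p$ can therefore be exchanged.

\begin{corollary}\label{cor:limits}
Take a converging sequence in which $\delta$ and $\sigma_w$ have positive limits and $p_\beta$ is not the point mass at zero. Define $\tau^{*,t}$ from the limiting parameters. Almost surely, $\sup_t|\hat\tau^t-\tau^{*,t}|\to0$ and
\[
\lim_{p\to\infty}\limsup_{t\to\infty}\frac1p\|\beta^t-\beta_o\|_2^2=\inf_{\lambda>0}\lim_{p\to\infty}\frac1p\|\hat\beta^\lambda-\beta_o\|_2^2 .
\]
The same holds with $\liminf$ in place of $\limsup$.
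\end{corollary}
Both results are proved in Section~\ref{sec:pflasso}.

\subsection{Noiseless measurements}
The errors in Theorem~\ref{thm:se} are relative to the noise level, so the theorem is still informative when $\hs_t\to0$. Let
\[
M(s_0)=\min_{\alpha\ge0}\big\{s_0(1+\alpha^2)+(1-s_0)\,\E\,\eta(W;\alpha)^2\big\}.
\]
The curve $\delta=M(s_0)$ is the Donoho--Tanner phase transition for signals with $s_0p$ nonzero entries \cite{DMM09,DMM11}.

\begin{theorem}\label{thm:exact}
Assume \eqref{eq:signal}, $w=0$, $\|\beta_o\|_0\le s_0p$ and $M(s_0)\le(1-1/K)\delta$. There are $\vartheta_0,C_0>0$, depending only on $K$, with the following property. Fix $\vartheta\in(0,\vartheta_0]$ and run AMP with $\tau^t=\hat\tau^t+\vartheta\hs_t$. Then $\varrho=M(s_0)/\delta+C_0\vartheta^2<1$ and, with high probability,
\[
\|\beta^t-\beta_o\|_2^2\le2\varrho^{\,t}\|\beta_o\|_2^2\qquad\text{for all }t\ge0 .
\]
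\end{theorem}
The proof is in Section~\ref{sec:pfexact}.

\section{Proofs of the main results}

\subsection{Background}
We use without further comment Gaussian concentration, the Bernstein, Chernoff and Hanson--Wright inequalities, and the standard bounds for nets and Gaussian singular values \cite{Ve}.

\subsubsection{Two inequalities}
\begin{lemma}\label{lem:prod}
If $a_s\ge0$ and $\prod_{s=i}^{j-1}a_s\le K\rho^{j-i}$ for all $i\le j$, then $\prod_{s=i}^{j-1}(a_s+\kappa)\le K(\rho+K\kappa)^{j-i}$ for every $\kappa\ge0$.
\end{lemma}
\begin{proof}
Expand the product. Removing $l$ of the factors $a_s$ leaves at most $l+1$ blocks of consecutive factors.
\end{proof}

The next lemma is Meyer's divergence inequality. We need a constant that is polynomial in the exponent.

\begin{lemma}\label{lem:div}
Let $G$ be a standard Gaussian vector and $U$ a locally Lipschitz vector field. For $\ell\ge2$ and an absolute constant $C$,
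\[
\big\|G\cdot U(G)-\dv U(G)\big\|_{L^\ell}\le C\ell^2\,\big\|\,\|U(G)\|_2+\|\nabla U(G)\|_F\,\big\|_{L^\ell}.
\]
\end{lemma}
\begin{proof}
Let $\ell'=\ell/(\ell-1)$ and $\mathcal L=-\Delta+x\cdot\nabla$. The Gaussian Riesz transform $\mathcal R=\nabla\mathcal L^{-1/2}$, taken to be zero on constants, has norm at most $C\ell$ on $L^{\ell'}$ in every dimension \cite{Ar,DV}. Negative powers of $1+\mathcal L$ are contractions. By the binomial series, the operator
\[
\nabla(1+\mathcal L)^{-1/2}=\mathcal R\,\big(1-(1+\mathcal L)^{-1}\big)^{1/2}
\]
also has norm at most $C\ell$. This extends to vector-valued functions: pair the function with an independent Gaussian vector, and use the equivalence of the first and second moments of Gaussian norms.

For a polynomial $F$ let $Z=(1+\mathcal L)^{-1}\nabla F$. Since $\nabla\mathcal L=(1+\mathcal L)\nabla$, we have $Z=(1+\mathcal L)^{-1/2}\mathcal RF$. Hence $Z$ and $\nabla Z$ have $L^{\ell'}$ norms at most $C\ell^2\|F\|_{L^{\ell'}}$. Now
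\[
\E[F\,(G\cdot U-\dv U)]=\E[\nabla F\cdot U]=\E[Z\cdot U]+\E\tr[(\nabla Z)^*\nabla U],
\]
and the claim follows by duality.
\end{proof}

\subsubsection{The risk of soft thresholding}
Part (a) below is a quantitative form of the quasi-convexity lemma of \cite{MMB}.

\begin{lemma}\label{lem:risk}
Let $\mu=B/\sigma$ and $\bar R(\alpha)=R(\sigma,\alpha\sigma)/\sigma^2$. Assume $\bP(|\mu|\ge c_0)\ge c_0$, and let the constants depend on $c_0>0$.
\begin{itemize}
\item[(a)] The derivative $\bar R'(\alpha)$ has the sign of $\alpha-\alpha^*$, where $c\,\E e^{-\mu^2/2}\le\alpha^*\le C$. On each fixed bounded interval, $c\le\bar R'(\alpha)/(\alpha-\alpha^*)\le C$. Moreover $|d\alpha^*/d\log\sigma|\le C$.
\item[(b)] $\bar R(\alpha)\ge\bP(|\mu+W|>\alpha)+\alpha\bar R'(\alpha)/2$.
\item[(c)] $R^*(\sigma)=\min_\tau R(\sigma,\tau)$ is nondecreasing, and $R^*(\sigma)/\sigma^2$ is nonincreasing.
\end{itemize}
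\end{lemma}
\begin{proof}
Let $S=\{|\mu+W|>\alpha\}$ and $s=\sign(\mu+W)$. The error $\eta(\mu+W;\alpha)-\mu$ equals $W-\alpha s$ on $S$ and $-\mu$ on $S^c$. Hence $\bar R'(\alpha)=2\E[(\alpha-sW)\I_S]$. Substituting $x=\alpha-sW$ gives $\bar R'=4\phi Q$, where
\begin{equation}\label{eq:Q}
Q(\alpha)=\E\int_0^{|\mu|}x\cosh(\alpha x)e^{-x^2/2}dx-\int_0^\infty xe^{-\alpha x-x^2/2}dx .
\end{equation}
The function $Q$ is increasing, and $Q(0)=-\E e^{-\mu^2/2}$. The first term is at least $c$ and the second integral is at most $\alpha^{-2}$. On bounded intervals, $c\le Q'\le C$ and $|\partial Q/\partial\log\sigma|\le C$. This proves (a).

Gaussian integration by parts gives $\E[W(W-\alpha s)\I_S]=\bP(S)+\E[\mu W\I_{S^c}]$. Therefore
\[
\bar R(\alpha)=\bP(S)+\frac\alpha2\bar R'(\alpha)+\E\Big[\mu\int_{-\alpha}^\alpha x\phi(x-\mu)\,dx\Big].
\]
Pairing $x$ with $-x$ shows that the last term is nonnegative, which proves (b).

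For fixed $\alpha$ we have $\frac{d}{d\sigma}R(\sigma,\alpha\sigma)=2\sigma\E[(W-\alpha s)^2\I_S]\in[0,2R/\sigma]$. So both monotonicity properties hold for each $\alpha$, and they pass to the minimum.
\end{proof}

\subsection{Proof of Theorem \ref{thm:se}}\label{sec:pfse}

\subsubsection{Roadmap of the proof}
We show that, at any time, the state of AMP can be reconstructed from $O(\log n)$ multiplications by $X$ or $X^*$ and $O(\log^2n)$ bits of side information. A union bound over the side information then replaces a union bound over time. There are four steps.
\begin{enumerate}
\item We write AMP as a controlled iteration with a modified correction coefficient. The same controls can be applied to other initial states, and the resulting short trajectories are called runs.
\item We show that the Jacobians of a run decay exponentially. The modified coefficient is designed to cancel the one direction in which this could fail.
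\item We use this decay in Stein's method. The final state of a run is Gaussian to high accuracy, provided its recent correction coefficients match its numbers of active coordinates.
\item We show by induction on $t$ that AMP is always close to a run. The matching condition of Step 3 then follows from \eqref{eq:amp}, and the error does not accumulate.
\end{enumerate}
Fix $\rho<\rho_0<\rho_1<1$ and let $L=\lceil4\log n/\log(1/\rho_1)\rceil$, so that $\rho_1^L\le n^{-4}$. An event is \emph{overwhelming} if it fails with probability at most $e^{-c\log^5n}$. An intersection of $e^{C\log^2n}$ such events is overwhelming. So is the event that $\|X\|\le C$ and $\hs_0=\sigma_0(1+O(\eps))$.

\subsubsection{The controlled iteration}
A \emph{state} is a pair $x=(h,v)\in\R^p\times\R^n$. A \emph{control} is a tuple $\theta=(\mu,\alpha,\omega,e)\in\R^p\times[0,\infty]\times\R^n\times\R$. Given $\theta$, put
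\[
f_i(s)=\eta(\mu_i+s;\alpha)-\mu_i,\qquad f_i'(s)=\I(|\mu_i+s|>\alpha),\qquad H_i(s)=\int_0^sxf_i'(x)\,dx .
\]
The points $\pm\alpha-\mu_i$ are the \emph{kinks} of $f_i$. Write $f(h)=(f_i(h_i))_i$ and
\begin{gather*}
b_\theta=\frac1n\sum_i\E f_i'(W),\qquad r_\theta^2=\|\omega\|^2+\frac1n\sum_i\E f_i(W)^2,\qquad a_\theta=\sqrt{b_\theta}/r_\theta,\\
H(h)=\frac1n\sum_i\big(H_i(h_i)-\E H_i(W)\big).
\end{gather*}
Let $N(h,v)=(h,v)/\max(\|v\|,1/(4K))$. One step is the map $F_\theta(h,v)=N(h',v')$, where
\begin{equation}\label{eq:step}
q=f(h),\qquad \tilde b=b_\theta+H(h)+e,\qquad v'=\omega-Xq+\tilde bv,\qquad h'=X^*v'+q .
\end{equation}
For two vectors $h,\tilde h$, let $\bar D$ be the diagonal matrix of difference quotients of $f$, with $f_i'(h_i)$ in position $i$ if $\tilde h_i=h_i$. Its entries lie in $[0,1]$, and
\begin{equation}\label{eq:secant}
f(\tilde h)-f(h)=\bar D(\tilde h-h),\qquad H(\tilde h)-H(h)=\ip{h,\bar D(\tilde h-h)}+O(\|\tilde h-h\|^2).
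\end{equation}

The normalized AMP state is $\hat x^t=(\hat h^t,\hat v^t)=(u^t-\beta_o,z^t)/\hs_t$. Its control is
\begin{equation}\label{eq:true}
\hat\theta_t=(\beta_o/\hs_t,\ \tau^t/\hs_t,\ w/\hs_t,\ e_t),\qquad
e_t=\|\beta^{t+1}\|_0/n-b(\hs_t,\tau^t)-H(\hat h^t).
\end{equation}
For this control, $b_\theta=b(\hs_t,\tau^t)$ and $r_\theta^2=\Psi(\hs_t,\tau^t)/\hs_t^2$, so $a_\theta$ is the factor in Definition~\ref{def:stable}. By \eqref{eq:amp}, $\hat x^{t+1}=F_{\hat\theta_t}(\hat x^t)$ whenever $\hs_{t+1}\ge\hs_t/(4K)$.

\begin{lemma}\label{lem:net}
There is a deterministic set $\cN$ of at most $n^C$ controls, all with $\omega\in\R w$, $r_\theta\le2K$ and $|e|\le\eps$, with the following property. Every control $(\beta_o/\sigma,\alpha,w/\sigma,e)$ with $r_\theta\le K$ and $|e|\le\eps$ can be rounded to an element of $\cN$ so that, whenever $\|h\|\le\log n$,
\begin{itemize}
\item[(a)] $\omega$, $e$, $b_\theta$, $r_\theta^2$, $f(h)$ and $H(h)$ change by $O(n^{-9})$;
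\item[(b)] $f_i'(h_i)$ changes only if $h_i$ is within $n^{-9}$ of a kink of the original $f_i$.
\end{itemize}
Moreover, the vectors $((s-\beta_{o,i})/\sigma)_i$, for $s\in[-\infty,\infty]$ and $\sigma>0$, clipped to $[-n,n]^p$, have an $n^{-2}$-net of size $n^C$ in the maximum norm.
\end{lemma}
\begin{proof}
Since $f_i$ is $1$-Lipschitz and $r_\theta\le K$, we have $\min(|\mu_i|,\alpha)=|f_i(0)|\le C\sqrt n$. Hence replacing $\alpha$ by $\min(\alpha,2n)$ and clipping $\mu_i$ to $[-3n,3n]$ leaves $f_i$ unchanged on $[-n,n]$. The effect on the Gaussian expectations is exponentially small. As $\sigma$ varies, each coordinate of the clipped vector $\beta_o/\sigma$ is monotone, so this vector traces a curve of length $O(n^2)$. Now round it, together with $\alpha$, $\|\omega\|$ and $e$, to precision $n^{-10}$.

For the last claim, there are at most $p+1$ vectors in which every coordinate is clipped. If coordinate $j$ is not clipped, write $s=\beta_{o,j}+\sigma s'$ with $|s'|\le n$. Then round $s'$ and the curve $(\beta_{o,j}\one-\beta_o)/\sigma$, clipped to $[-2n,2n]^p$, in the same way.
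\end{proof}

A sequence of controls $\theta_s\in\cN$ is \emph{admissible} if $r_{\theta_s}\ge1/(2K)$ and $\prod_{s=i}^{j-1}a_{\theta_s}\le K\rho_0^{j-i}$ for all $i\le j$. Let $x_*=(X^*\one,\one)$. A \emph{run} is a trajectory $x^{s+1}=F_{\theta_s}(x^s)$ with at most $2L$ admissible controls, whose initial state is of one of two kinds.
\begin{itemize}
\item A \emph{fresh} run starts at $x_*$ or $-x_*$.
\item A \emph{spliced} run starts at
\begin{equation}\label{eq:splice}
N\big((1-\kappa)x\pm\kappa x_*\big),\qquad \kappa\in\{0,n^{-4},2n^{-4},\dots,1\}.
\end{equation}
Here $x=(h,v)$ is the state of a fresh run after $L$ steps, and the sign is chosen so that $\ip{v,\pm\one}\ge0$.
\end{itemize}
Runs are indexed by deterministic data, and there are at most $e^{C\log^2n}$ of them.

\subsubsection{Gaussian representation of a run}
A \emph{procedure} computes at most $\log^3n$ products of the form $Xq$ or $X^*v$, with the order of the two types prescribed. Each vector is a function of the earlier products and of a random seed independent of $X$. Let $\cQ$ and $\cV$ be the spans of the vectors $q$ and $v$. The Gram--Schmidt process gives orthonormal bases $(\bar q_l)$ and $(\bar v_j)$. If a vector lies in the span of its predecessors, we add an arbitrary new direction in its place.

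Define linear maps $\Lambda:\cQ\to\R^n$ and $\Gamma:\cV\to\R^p$ as follows. To get $\Lambda\bar q_l$, take $X\bar q_l$ and replace its projection on the span of the earlier $\bar v_j$ by the projection of a new standard Gaussian vector. Define $\Gamma\bar v_j$ from $X^*\bar v_j$ in the same way. Extending a procedure extends these maps.

\begin{lemma}\label{lem:gauss}
Each vector $\Gamma\bar v_j$ or $\Lambda\bar q_l$ is standard Gaussian, and is independent of the seed and of everything generated before it. Let $\log^5n\le k\le n^{0.9}$ and $\gamma=\sqrt{k/n}$. With probability at least $1-Ce^{-k}$, the following hold.
\begin{itemize}
\item[(a)] $\|X\|+\|\Gamma\|\le C$, $\|\Lambda^*\Lambda-I\|\le C\gamma$ and $\|\Lambda^*w\|\le C\gamma\|w\|$. For $q\in\cQ$ and $v\in\cV$,
\[
Xq=\Lambda q+\Gamma^*q+O(\gamma\|q\|),\qquad X^*v=\Gamma v+\Lambda^*v+O(\gamma\|v\|).
\]
\end{itemize}
For all $\theta\in\cN$ and all unit vectors $v,\tilde v\in\cV$, with $g=\Gamma v$:
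\begin{itemize}
\item[(b)] $\Gamma^*f(g)=b_\theta v+O(\gamma)$, $\|f(g)\|^2=r_\theta^2-\|\omega\|^2+O(\gamma)$, $H(g)=O(\gamma)$, and
\[
\|f(g)-f(\Gamma\tilde v)\|\le\sqrt{b_\theta}\,\|v-\tilde v\|+C\gamma .
\]
\item[(c)] For each of $n^C$ prescribed tuples of intervals $(I_i)_{i\le p}$, $\#\{i:g_i\in I_i\}\le C(n\max_i|I_i|+k)$.
\item[(d)] Let $P$ be the projection on $\cV\cap v^\perp$. If $D$ is diagonal, has entries in $[0,1]$, and differs from $\diag f'(g)$ in at most $2n^{4/5}$ entries, then
\[
\|P(\Gamma^*D\Gamma-b_\theta I)P\|=o(1),\qquad \|D\Gamma P\|\le\sqrt{b_\theta}+o(1).
\]
\end{itemize}
\end{lemma}
\begin{proof}
Given the earlier products, the block of $X$ orthogonal to both current spans has its original Gaussian law. This gives the first assertion. Put $\Omega_{jl}=\ip{\bar v_j,\Lambda\bar q_l}$ if $\bar v_j$ precedes $\bar q_l$, and $\Omega_{jl}=\ip{\Gamma\bar v_j,\bar q_l}$ otherwise. These variables are iid $N(0,1/n)$. If $\bar v_j$ precedes $\bar q_l$, then $X^*\bar v_j-\Gamma\bar v_j\perp\bar q_l$, so $\ip{\bar v_j,X\bar q_l}=\ip{\Gamma\bar v_j,\bar q_l}$. This and the symmetric statement give
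\[
X\bar q_l=\Lambda\bar q_l+\Gamma^*\bar q_l-\sum_j\Omega_{jl}\bar v_j,\qquad
X^*\bar v_j=\Gamma\bar v_j+\Lambda^*\bar v_j-\sum_l\Omega_{jl}\bar q_l .
\]
Part (a) now follows from the bounds on Gaussian singular values.

In the coordinates $(\bar v_j)$, parts (b)--(d) concern only a matrix with iid Gaussian entries. For fixed coefficient vectors, the first three quantities in (b), and the bilinear forms of $P\Gamma^*\diag(f'(g))\Gamma P$, are sums of independent terms with the stated means. For $\Gamma^*f(g)$ this uses integration by parts. Write $f(g)=f(0)+(f(g)-f(0))$, and note that $\|f(0)\|\le C$ and $|f_i(g_i)-f_i(0)|\le|g_i|$. The sub-Gaussian and Bernstein inequalities then give deviations $O(\gamma)$, outside probability $e^{-2k}$.

For the last bound in (b), the Hermite expansion and the inequality $1-s^j\le j(1-s)$ on $[-1,1]$ give $\E\|f(g)-f(\Gamma\tilde v)\|^2\le b_\theta\|v-\tilde v\|^2$. The norm is a $2n^{-1/2}$-Lipschitz function of the Gaussian matrix, so Gaussian concentration applies. Part (c) is the Chernoff bound, which we apply to the intervals enlarged by $1/n$.

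An $n^{-2}$-net of the unit sphere of $\cV$ has $e^{O(\log^4n)}$ points. A union bound and continuity make (b) and (c) uniform. By (c), moving $v$ to a net point changes at most $Ck$ entries of $f'(g)$. A union bound over sets $S$ of rows gives $\|\I_S\Gamma\|^2\le C(|S|\log n+k)/n$, which is $o(1)$ when $|S|\le Cn^{0.9}$. This proves the first bound in (d). The second follows by applying the first to $D^2$.
\end{proof}

The \emph{defect} of a pair $(h,v)$ with $v\in\cV$ is $\xi=h-\Gamma v$. We use the following consequence of (a) three times. Suppose that $q\in\cQ$, $\omega\in\R w$, $v'=\omega-Xq+\pi\in\cV$ and $h'=X^*v'+q$. With $\zeta=\Gamma^*q-\pi$,
\begin{equation}\label{eq:key}
v'=\omega-\Lambda q-\zeta+O(\gamma\|q\|),\qquad
h'-\Gamma v'=-\Lambda^*\zeta+O\big(\gamma(\|\omega\|+\|q\|+\|v'\|)\big).
\end{equation}
Unless we say otherwise, $k=\log^5n$, so that $\gamma=n^{-1/2}\log^{5/2}n$.

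\begin{lemma}\label{lem:defect}
With overwhelming probability, every state $(h,v)$ of every run satisfies $\|v\|=1$, $\|h\|\le C$ and $\|\xi\|\le C\eps$. If a step with any $\theta\in\cN$ is taken from this state, then
\begin{equation}\label{eq:onestep}
\begin{gathered}
\tilde b=b_\theta+O(\eps),\qquad v'=\omega-\Lambda q+O(\eps),\\
\|q\|^2=r_\theta^2-\|\omega\|^2+O(\eps),\qquad \|v'\|^2=r_\theta^2+O(\eps).
\end{gathered}
\end{equation}
Moreover, at most $Cn^{3/4}$ indices $i$ have $f_i'(h_i)\ne f_i'((\Gamma v)_i)$ or have $h_i$ within $1/n$ of a kink.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:gauss} to each run followed by each possible extra step. Suppose that $\|v\|=1$ and $\|\xi\|\le n^{-2/5}$, and let $g=\Gamma v$. At most $n^{0.7}$ entries of $\xi$ exceed $n^{-1/4}$ in size. By (c), at most $Cn^{3/4}$ of the $g_i$ are within $2n^{-1/4}$ of a kink. This gives the last assertion. It also shows that (d) applies to the matrix $\bar D$ of difference quotients between $g$ and $h$.

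By \eqref{eq:secant} and (b),
\[
\Gamma^*q=b_\theta v+\Gamma^*\bar D\xi+O(\gamma),\qquad
\tilde b=b_\theta+\ip{v,\Gamma^*\bar D\xi}+O(\|\xi\|^2+\eps).
\]
The components along $v$ cancel in $\zeta=\Gamma^*q-\tilde bv$; this is the purpose of $H$. Thus $\zeta=P\Gamma^*\bar D\xi+O(\eps)$, and (d) gives $\|\zeta\|\le(\sqrt{b_\theta}+o(1))\|\xi\|+C\eps$. By \eqref{eq:key}, the estimates \eqref{eq:onestep} hold with errors $O(\|\xi\|+\eps)$. If $r_\theta\ge1/(2K)$, the next state has a unit second component, and its defect satisfies
\[
\|\xi^+\|\le(a_\theta+o(1))\|\xi\|+C\eps .
\]
The defect of $\pm x_*$ is zero. Induction and Lemma~\ref{lem:prod} give $\|\xi\|\le C\eps$ along fresh runs. The normalizing denominator in \eqref{eq:splice} is at least $1/\sqrt2$, so a spliced run starts with defect $O(\eps)$, and the same induction applies.
\end{proof}

\subsubsection{Runs forget their past}
Consider a step of a run from $(h,v)$ to $x^+=(h^+,v^+)$, and let $r=\|v'\|$. For a diagonal matrix $D$, define the linear map $J(D):(\dot h,\dot v)\mapsto\Pi(\dot h',\dot v')$ by
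\begin{equation}\label{eq:tangent}
\begin{gathered}
\dot q=D\dot h,\qquad \dot v'=-X\dot q+\tilde b\dot v+\ip{h,\dot q}v,\qquad \dot h'=X^*\dot v'+\dot q,\\
\Pi(\dot h',\dot v')=\big((\dot h',\dot v')-\ip{v^+,\dot v'}\,x^+\big)/r .
\end{gathered}
\end{equation}
For $D=\diag f'(h)$ this is the derivative of $F_\theta$. A subscript $s$ on $J$, $\Pi$ or $D$ refers to the step from $x^s$ to $x^{s+1}$, and $f(h^s)$ is always formed with $\theta_s$.

\begin{lemma}\label{lem:jac}
With overwhelming probability, every run satisfies
\[
\|J_{j-1}(D_{j-1})\cdots J_i(D_i)\|\le C\rho_1^{j-i}
\]
for all $i\le j$ and all diagonal $D_s$ with entries in $[0,1]$ that differ from $\diag f'(h^s)$ in at most $n^{4/5}$ entries.
\end{lemma}
\begin{proof}
Call the product $T$. It is affine in each $D_s$. By convexity we may assume that $D_s$ is obtained by flipping the entries of $f'(h^s)$ on a set of size at most $n^{4/5}$. Fix the run, these sets, $i$, $j$, and a coordinate vector $\mathbf e\in\R^{p+n}$. There are $\exp(O(n^{4/5}\log^2n))$ choices.

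Let $l=\lceil\log n\rceil$. Extend the procedure of the run by computing $\dot x^i=(T^*T)^l\mathbf e$, and then $\dot x^{s+1}=J_s(D_s)\dot x^s$ for $i\le s<j$. This takes $O(\log^2n)$ products. Lemma~\ref{lem:gauss} with $k=n^{0.9}$ holds for all these procedures at once, with overwhelming probability. The defects of the run itself are unchanged, so Lemma~\ref{lem:defect} still applies.

The first step multiplies norms by at most $C$. After it, $\dot v\in\cV\cap v^\perp$ at every step. Let $\dot\xi=\dot h-\Gamma\dot v$, so that $\dot q=D\Gamma\dot v+D\dot\xi$. Since $h=\Gamma v+\xi$,
\begin{equation}\label{eq:zetadot}
\dot\zeta:=\Gamma^*\dot q-\tilde b\dot v-\ip{h,\dot q}v
=P(\Gamma^*D\Gamma-\tilde bI)P\dot v+P\Gamma^*D\dot\xi-\ip{\xi,\dot q}v .
\end{equation}
Part (d) of Lemma~\ref{lem:gauss} gives
\[
\|\dot q\|\le(\sqrt{b_\theta}+o(1))\|\dot v\|+\|\dot\xi\|,\qquad
\|\dot\zeta\|\le o(1)\|\dot v\|+(\sqrt{b_\theta}+o(1))\|\dot\xi\|.
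\]
Apply \eqref{eq:key} with $\omega=0$, and then apply $\Pi$. The map $r\Pi$ projects $\dot v'$ orthogonally, and changes the defect by at most $\|\dot v'\|\|\xi^+\|$. Hence
\[
\|\dot v^+\|\le(a_\theta+o(1))\|\dot v\|+C\|\dot\xi\|,\qquad
\|\dot\xi^+\|\le o(1)\|\dot v\|+(a_\theta+o(1))\|\dot\xi\|.
\]
So one step multiplies $\|\dot v\|+A\|\dot\xi\|$ by at most $a_\theta+C/A+o(1)$. For a large constant $A$, Lemma~\ref{lem:prod} yields $\|T\dot x^i\|\le C\rho_1^{j-i}\|\dot x^i\|$.

Suppose $T\ne0$. Some $\mathbf e$ has squared Euclidean inner product at least $1/(n+p)$ with a top unit eigenvector of $T^*T$. The moments $m_a=\mathbf e^*(T^*T)^a\mathbf e$ are log-convex in $a$, so
\[
\frac{\|T\dot x^i\|^2}{\|\dot x^i\|^2}=\frac{m_{2l+1}}{m_{2l}}\ge m_{2l}^{1/(2l)}\ge(n+p)^{-1/(2l)}\|T\|^2\ge c\|T\|^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:shadow}
On the events of Lemmas \ref{lem:defect} and \ref{lem:jac}, let $(x^s)$ be a run. Let $(\tilde x^s)_{s\ge i}$ be any states with $\|\tilde x^i-x^i\|\le d\le n^{-3}$ and $\|\tilde x^{s+1}-F_{\theta_s}(\tilde x^s)\|\le n^{-8}$. Then
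\[
\|\tilde x^s-x^s\|\le C(\rho_1^{s-i}d+d^2+n^{-8}).
\]
\end{lemma}
\begin{proof}
Let $\Delta^s=\tilde x^s-x^s$. While $\|\Delta^s\|\le n^{-2}$, all its coordinates are at most $1/n$. By Lemma~\ref{lem:defect}, the matrix $\bar D_s$ of difference quotients is then allowed in Lemma~\ref{lem:jac}. By \eqref{eq:secant} and the smoothness of $N$ near $(h',v')$,
\[
\Delta^{s+1}=J_s(\bar D_s)\Delta^s+O(\|\Delta^s\|^2+n^{-8}).
\]
Hence $\|\Delta^s\|\le C(\rho_1^{s-i}d+\max_{j<s}\|\Delta^j\|^2+n^{-8})$. Induction gives $\|\Delta^s\|\le C(d+n^{-8})$, and substituting this bound proves the claim.
\end{proof}

\subsubsection{Stein's method for a run}
Fix a fresh run of length $m=2L$. Put $D_s=\diag f'(h^s)$ and $J_s=J_s(D_s)$. We measure the mismatch between the correction coefficients and the numbers of active coordinates by
\[
\nu_s=\tilde b_s-\ip{f'(h^s)},\qquad \bar\nu=\sum_{s<m}\rho_1^{m-s}|\nu_s| .
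\]
The state $x^m$ is a locally Lipschitz function of $X$. The chain rule holds almost everywhere, because the gradient of $h_i^s$ vanishes almost everywhere on the set where $h_i^s$ equals a kink. On the event of Lemma~\ref{lem:defect}, the derivative of $x^m$ in a direction $\dot X$ is
\begin{equation}\label{eq:response}
\sum_{s=0}^mA_s\dot X^*v^s-\sum_{s=1}^mE_s\dot Xq^{s-1},
\end{equation}
where
\[
A_sY=J_{m-1}\cdots J_s(Y,0),\qquad E_sY=J_{m-1}\cdots J_s\Pi_{s-1}(X^*Y,Y).
\]
Superscripts $h$ and $v$ denote the two components of these maps. By Lemma~\ref{lem:jac}, $\|A_s\|+\|E_s\|\le C\rho_1^{m-s}$.

\begin{lemma}\label{lem:trace}
Let $d\in\R^p$ be a function of $h^m$ with $\max_i|d_i|\le C$. With overwhelming probability, for all $s<m$,
\[
\frac1n|\tr(\diag(d)A_s^h)|\le C(\|d\|+\gamma)(\gamma+\bar\nu),\qquad \frac1n|\tr E_s^v|\le C(\gamma+\bar\nu).
\]
\end{lemma}
\begin{proof}
We estimate each trace with a vector $Y$ of independent random signs, as in \cite{Hu}. Extend the procedure of the run, with seed $Y$, by computing $\dot x^{j+1}=J_j\dot x^j$ for $s\le j<m$. For the first trace, start from $\dot x^s=(Y,0)$. For the second, start from $\dot x^s=\Pi_{s-1}(X^*Y,Y)$. Let $P_0$ be the projection on the part of $\cV$ generated by the run itself, let $P_1=I-P_0$ on $\cV$, and put $\Gamma_a=\Gamma P_a$.

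Two groups of estimates hold with overwhelming probability. First, by Lemma~\ref{lem:jac}, all dotted vectors are images of $Y$ under linear maps of norm at most $C$ that do not depend on $Y$. Such a map of rank at most $\log^3n$ sends $Y$ to a vector of norm $O(\gamma)$. So at each step
\begin{equation}\label{eq:old}
\ip{h,\dot q},\quad \ip{v^+,\dot v'},\quad \Gamma_0^*\dot q,\quad P_0\dot v\quad\text{are all }O(\gamma).
\end{equation}
Second, the Gaussian vectors defining $\Gamma_1$ are independent of the run and of $Y$, and those defining $\Lambda$ are independent of $Y$. Hence
\begin{equation}\label{eq:new}
\Gamma_1^*D_j\Gamma_1=\ip{f'(h^j)}P_1+O(\gamma).
\end{equation}
In the first case we also have $\Gamma_1^*D_sY=O(\gamma)$ and $\Gamma_1^*\diag(d)Y=O(\gamma\|d\|)$. In the second we have $\Lambda^*Y=O(\gamma)$ and $\ip{v^s,Y}=O(\gamma)$.

Define $\dot\zeta^j$ as in \eqref{eq:zetadot}. By \eqref{eq:old} and \eqref{eq:new},
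\[
\dot\zeta^j=-\nu_j\dot v^j+\Gamma_1^*D_j\dot\xi^j+O(\gamma).
\]
Lemma~\ref{lem:gauss}(d) gives $\|D_j\Gamma_1\|\le\sqrt{b_{\theta_j}}+o(1)$. So \eqref{eq:key} and \eqref{eq:old} imply
\[
\|\dot\xi^{j+1}\|\le(a_{\theta_j}+o(1))\|\dot\xi^j\|+C(\gamma+|\nu_j|).
\]
In the first case, $\dot\zeta^s=\Gamma^*D_sY+O(\gamma)=O(\gamma)$, so $\dot\xi^{s+1}=O(\gamma)$. In the second, $X^*Y-\Gamma Y=\Lambda^*Y+O(\gamma)=O(\gamma)$, so $\dot\xi^s=O(\gamma)$. In both cases Lemma~\ref{lem:prod} gives $\|\dot\xi^m\|+\|\dot\zeta^{m-1}\|\le C(\gamma+\bar\nu)$.

In the first case, $\dot h^m=\Gamma_1\dot v^m+O(\gamma+\bar\nu)$, and therefore $|\ip{Y,\diag(d)\dot h^m}|\le C\|d\|(\gamma+\bar\nu)$. In the second, $\dot v^m=-\Lambda\dot q^{m-1}/r+O(\gamma+\bar\nu)$, and therefore $|\ip{Y,\dot v^m}|\le C(\gamma+\bar\nu)$. By the Hanson--Wright inequality, these quadratic forms differ from the two normalized traces by $O(\gamma\|d\|+\gamma^2)$ and $O(\gamma)$, respectively.
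\end{proof}

\begin{proposition}\label{prop:stein}
Let $\psi_1,\dots,\psi_p$ be deterministic functions of one of two types:
\begin{itemize}
\item[(A)] locally Lipschitz functions with $|\psi_i'(s)|\le|s|$, in which case put $\Theta=1$;
\item[(B)] indicators of intervals $I_i$ of length at most $d\le\infty$, in which case put $\Theta=\min(1,d+\eps^{2/3})^{1/2}$.
\end{itemize}
Let $\ell=C_1\log^2n$, where $C_1\ge1$ is any constant. With probability at least $1-2e^{-\ell}$,
\[
\Big|\frac1n\sum_i\big(\psi_i(h_i^m)-\E\psi_i(W)\big)\Big|\le C\Theta\Big(\frac{\log^4n}{\sqrt n}+L\bar\nu\Big).
\]
\end{proposition}
\begin{proof}
Let $\tilde\psi_i=\psi_i-\E\psi_i(W)$. Stein's equation $s\chi_i(s)-\chi_i'(s)=\tilde\psi_i(s)$ has the solution
\[
\chi_i(s)=\int_0^\infty\tilde\psi_i(s+x)e^{-sx-x^2/2}dx\qquad(s\ge0),
\]
with the reflected formula for $s\le0$. At a kink of $\chi_i$ we define $\chi_i'$ by the equation. Note that $\int_0^\infty x^je^{-sx-x^2/2}dx\le C_j(1+s)^{-j-1}$ for $s\ge0$.

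For type (A), differentiation under the integral gives $|\chi_i(s)|\le C(1+|s|)$ and $|\chi_i'|\le C$. For type (B) we get $|\chi_i(s)|\le C\min(d,(1+|s|)^{-1})$. The equation then gives $|\chi_i'|\le C$ and $|\chi_i'(s)|\le\I(s\in I_i)+Cd(1+|s|)$. By Lemma~\ref{lem:defect}, at most $Cn\eps^{2/3}$ entries of $\xi^m$ exceed $\eps^{2/3}$ in size. Lemma~\ref{lem:gauss}(c) thus shows that $\#\{i:h_i^m\in I_i\}\le Cn(d+\eps^{2/3})$.

Write $\chi=\chi(h^m)$, $\chi'=\chi'(h^m)$ and $D_\chi=\diag\chi'$. For both types we have shown that $\|\chi\|+\|\chi'\|\le C\Theta$ with overwhelming probability.

We apply Lemma~\ref{lem:div} to $G=\sqrt nX$ and $U=n^{-3/2}v^m\chi^*$, viewed as vectors in $\R^{np}$. Then $G\cdot U=\ip{v^m,X\chi}$ and $\|U\|_2\le n^{-1/2}\|\chi\|$. Let $\partial_{ij}=\partial/\partial X_{ij}$. On the overwhelming event, \eqref{eq:response} and the geometric decay of $A_s$ and $E_s$ give
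\[
\sum_{i,j}\|\partial_{ij}v^m\|_2^2\le Cn^2,\qquad \sum_{i,j}\|D_\chi\partial_{ij}h^m\|_2^2\le Cn^2\|\chi'\|^2 .
\]
Hence $\|U\|_2+\|\nabla_GU\|_F\le C\Theta/\sqrt n$ on that event.

For every $X$ we have $\|v^s\|\le1$ and $\|h^s\|\le C^{s}(1+\|X\|)$. The same quantity is therefore always at most $(n(1+\|X\|))^{CL}$, whose $L^{2\ell}$ norm is $e^{O(\log^2n)}$. By the Cauchy--Schwarz inequality, the exceptional event contributes at most $e^{-c\log^3n}$ to the $L^\ell$ norm. Lemma~\ref{lem:div} and Markov's inequality now show that, outside probability $e^{-\ell}$,
\begin{equation}\label{eq:ibp}
|\ip{v^m,X\chi}-\dv U|\le C\Theta\,n^{-1/2}\log^4n .
\end{equation}

It remains to compute $\dv U=n^{-2}\sum_{i,j}\partial_{ij}(v_i^m\chi_j)$. By \eqref{eq:response},
\begin{align*}
\dv U={}&\sum_{s=0}^m\ip{v^m,v^s}\frac{\tr(D_\chi A_s^h)}n-\sum_{s=1}^m\ip{q^{s-1},\chi}\frac{\tr E_s^v}n\\
&+\frac1n\sum_{s=0}^m\ip{v^s,A_s^v\chi}-\frac1n\sum_{s=1}^m\ip{D_\chi q^{s-1},E_s^hv^m}.
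\end{align*}
The second line is $O(1/n)$. By Lemma~\ref{lem:trace} and $\gamma\le\Theta$, the terms with $s<m$ in the first line add up to $O(L\Theta(\gamma+\bar\nu))$. Let $r$ be the normalizing denominator of the last step. Then $A_m^h=I$, and $rE_m^v$ is a projection of rank $n-1$. So the terms with $s=m$ give $\ip{\chi'}-\ip{q^{m-1},\chi}/r+O(1/n)$.

Since $h^m=X^*v^m+q^{m-1}/r$, inequality \eqref{eq:ibp} yields the asserted bound for $\ip{h^m,\chi}-\ip{\chi'}$. By Stein's equation, this is the quantity to be estimated.
\end{proof}

\subsubsection{Induction over all iterations}
We work on the events of Lemmas \ref{lem:defect} and \ref{lem:jac}. We also require Proposition~\ref{prop:stein} for all fresh runs of length $2L$ and the following $n^C$ tuples of test functions:
\begin{itemize}
\item the tuples $(H_i)$ of the controls in $\cN$;
\item indicators of intervals whose vectors of endpoints lie in the second net of Lemma~\ref{lem:net}, shifted by $\pm3n^{-2}$.
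\end{itemize}
If $C_1$ is large, all this holds with high probability. The event does not involve the thresholds, and the rest of the proof is deterministic.

Extend AMP to times $s<0$ by setting $\hat x^s=\hat x^0$ and $\hat\theta_s=(\beta_o/\hs_0,\infty,w/\hs_0,0)$. This control has $a_\theta=0$ and $r_\theta=\sigma_0/\hs_0=1+o(1)$, and it maps every state to $\hat x^0$. Also $\|\hat h^0\|\le\|X\|+\|\beta_o\|/\hs_0\le C$.

We prove the following by induction on $t\geq0$, for all sequences that are stable up to time $t$: parts (i) and (ii) of the theorem hold, $\|\hat h^t\|\le C$, and $|e_t|\le\eps$ under the hypothesis of (ii).

Assume this at all earlier times. Part (ii) gives $\hs_{s+1}\ge\hs_s/(2K)$ for $0\le s<t$, so $\hs_t>0$. For $s<t$, let $\theta_s\in\cN$ be the rounding of $\hat\theta_s$. By stability and Lemmas \ref{lem:prod} and \ref{lem:net}, the sequence $(\theta_s)_{s<t}$ is admissible, and
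\[
\|\hat x^{s+1}-F_{\theta_s}(\hat x^s)\|\le n^{-8}\qquad(s<t).
\]

\emph{Claim.} For each $j\le t-L$, one of the two fresh runs started at time $j$ with the controls $\theta_j,\theta_{j+1},\dots$ satisfies
\begin{equation}\label{eq:sync}
\|x^s-\hat x^s\|\le n^{-3}\qquad\text{for }j+L\le s\le\min(t,j+2L).
\end{equation}

If $j<0$, either run is within $n^{-8}$ of $\hat x^{j+1}$ after one step, and Lemma~\ref{lem:shadow} proves the claim. Let $j\ge0$, and assume the claim for $j-L$. It provides a fresh run whose state $x$ after $L$ steps is within $n^{-3}$ of $\hat x^j$. Start the spliced runs \eqref{eq:splice} at time $j$ from this $x$, and denote them by $x_\kappa^s$.

For $s\ge j+L$, Lemma~\ref{lem:shadow} gives $\|x_0^s-\hat x^s\|\le Cn^{-6}$. Consecutive values of $\kappa$ give initial states at distance $O(n^{-4})$. By the same lemma, the corresponding states at time $s$ are at distance $O(n^{-8})$. Summing over $\kappa$ gives $\|x_1^s-x_0^s\|\le Cn^{-4}$. The run with $\kappa=1$ is fresh, so the claim follows.

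Now take the run given by the claim for $j=t-2L$. We bound its mismatch. For $t-L\le s<t$, \eqref{eq:true} and \eqref{eq:sync} show that $\tilde b_s=\|\beta^{s+1}\|_0/n+O(n^{-3})$, with $\beta^{s+1}=0$ for $s<0$. A coordinate can be active in only one of the run and AMP only if $\hat h_i^s$ is within $2n^{-2}$ of a kink of $\hat\theta_s$. For $s<0$ there are no such coordinates. For $s\ge0$, part (i) at time $s$ shows that there are at most $Cn\eps^{4/3}$. At the earlier times of the run, $|\nu_s|\le C$. Therefore
\[
\bar\nu\le C(\eps^{4/3}+\rho_1^L),\qquad \frac{\log^4n}{\sqrt n}+L\bar\nu=o(\eps).
\]
So the error in Proposition~\ref{prop:stein} is $o(\eps)\Theta$, uniformly in $t$.

We have $u_i^t\in I$ if and only if $\hat h_i^t\in(I-\beta_{o,i})/\hs_t$. By \eqref{eq:sync}, $\|\hat h^t\|\le C$ and $|\hat h_i^t-h_i^t|\le n^{-2}$ for all $i$. The count in (i) thus lies between the counts for two of our tuples of intervals, evaluated on the run. The corresponding Gaussian probabilities differ from the one in (i) by $O(n^{-2})$. This proves (i), with $o(\eps)$ in place of $\eps$.

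Finally, suppose that $\Psi(\hs_t,\tau^t)\le K^2\hs_t^2$. Round the first three entries of $\hat\theta_t$, and use the test functions $H_i$ to get $H(\hat h^t)=o(\eps)$. With (i) for two half-lines, this gives $e_t=o(\eps)$. So $\hat\theta_t$ has a rounding $\theta_t\in\cN$. Apply \eqref{eq:onestep} to the step with control $\theta_t$ from the last state of the run. Its vectors $q$ and $v'$ are within $O(n^{-3})$ of $(\beta^{t+1}-\beta_o)/\hs_t$ and $z^{t+1}/\hs_t$. This proves (ii). The constants in (ii) and in the bound on $\|\hat h^t\|$ come from Lemma~\ref{lem:defect}, so they do not grow with $t$. \qed

\subsection{Proof of Theorem \ref{thm:tune}}\label{sec:pftune}
We first treat a single iteration.

\begin{lemma}\label{lem:sure}
Assume \eqref{eq:signal}, $\hs_t\le C$, and conclusion (i) of Theorem~\ref{thm:se} at time $t$. Then $|\hat\tau^t-\tau^*(\hs_t)|\le C\eps^{2/3}\hs_t$.
\end{lemma}
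\begin{proof}
Rescale so that $\hs_t=1$; then Lemma~\ref{lem:risk} applies. Let $U=\mu+W$ and $\Delta(s)=p^{-1}\#\{i:|u_i^t|>s\}-\bP(|U|>s)$. Stein's identity gives $\bar R(\tau)=\E\min(|U|,\tau)^2+2\bP(|U|>\tau)-1$. Hence
\begin{equation}\label{eq:sureerr}
\hat R_t(\tau)-\bar R(\tau)=\int_0^\tau2s\Delta(s)\,ds+2\Delta(\tau).
\end{equation}
We first exclude large thresholds. Let $T\ge\alpha^*+1$ be a constant and $\pi=\bP(|U|>T)$. By Lemma~\ref{lem:risk}(a), $\bar R(T)\ge\bar R(\alpha^*)+c_1$, where $c_1>0$ does not depend on $T$. For $\tau\ge T$,
\[
\hat R_t(\tau)\ge\E\min(|U|,T)^2-1-o(1)\ge\max\big(\bar R(\alpha^*)+c_1-2\pi,\ T^2\pi-1\big)-o(1).
\]
Recall that $\bar R(\alpha^*)\le\bar R(0)=1$. Considering the cases $\pi\le c_1/4$ and $\pi>c_1/4$ shows that the maximum is at least $\bar R(\alpha^*)+c_1/2$ when $T$ is large. Since $\hat R_t(\alpha^*)=\bar R(\alpha^*)+o(1)$, we get $\hat\tau^t\le T$.

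Let $d=|\hat\tau^t-\alpha^*|$. Combining $\hat R_t(\hat\tau^t)\le\hat R_t(\alpha^*)$ with \eqref{eq:sureerr} and (i), we obtain
\[
cd^2\le\bar R(\hat\tau^t)-\bar R(\alpha^*)\le C\eps d+C\eps(d+\eps^{2/3})^{1/2}.
\]
This forces $d\le C\eps^{2/3}$.
\end{proof}

Let $S(\sigma)=(\sigma_w^2+R^*(\sigma)/\delta)^{1/2}$, so that $\sigma_{t+1}=S(\sigma_t)$. Since $R^*\le\E B^2$, we have $\sigma_w\le S\le\sigma_0$. Parts (b) and (c) of Lemma~\ref{lem:risk} give
\begin{equation}\label{eq:contract}
\frac{\sigma^2\,b(\sigma,\tau^*(\sigma))}{\Psi(\sigma,\tau^*(\sigma))}\le1-\frac{\sigma_w^2}{\sigma_0^2},\qquad
0\le\frac{d\log S}{d\log\sigma}\le1-\frac{\sigma_w^2}{\sigma_0^2}.
\end{equation}
Here $\sigma_w^2/\sigma_0^2\ge c$. Apply Theorem~\ref{thm:se} with $\rho^2=1-c/2$ and a sufficiently large constant in place of $K$.

Suppose that the thresholds are stable up to time $t$ and that $\hs_t\in[\sigma_w/2,2\sigma_0]$. This holds for $t=0$. Lemma~\ref{lem:sure} gives $\hat\tau^t=\tau^*(\hs_t)+O(\eps^{2/3})$, so $R(\hs_t,\hat\tau^t)=R^*(\hs_t)+O(\eps^{4/3})$. By the first inequality in \eqref{eq:contract}, the new factor in Definition~\ref{def:stable} is at most $\rho$. Hence the thresholds are stable up to time $t+1$. Theorem~\ref{thm:se}(ii) gives $\hs_{t+1}=S(\hs_t)+O(\eps)$, and the induction continues.

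The second inequality in \eqref{eq:contract} now yields
\[
|\log(\hs_{t+1}/\sigma_{t+1})|\le(1-c)|\log(\hs_t/\sigma_t)|+C\eps .
\]
Thus $\sup_t|\hs_t-\sigma_t|\le C\eps$. Both $\tau^*$ and $R^*$ are Lipschitz on $[\sigma_w/2,2\sigma_0]$, so the two bounds of the theorem follow.

If $\sigma_w$ is not bounded below, \eqref{eq:contract} still holds with $1$ on the right. Lemma~\ref{lem:risk} also gives $S(\sigma)\ge c\sigma$ for $\sigma\le2\sigma_0$. For $t\le T$ the noise levels therefore stay in a compact interval of $(0,\infty)$ that depends on $T$. The same induction works with $\rho=1/2$ and a stability constant that depends on $T$. \qed

\subsection{Proof of Proposition \ref{prop:sharp}}\label{sec:pfsharp}
Write $\tau^*=\tau^{*,0}$. Conditioning on $X\one$, we can write $u_i^0=m+\hs_0g_i$. Here $g$ is a standard Gaussian vector independent of $X\one$, and $m=\ip{X\one,y}-\hs_0\ip g$. Both $m-1$ and $\hs_0-\sigma_0$ are $O_P(n^{-1/2})$.

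Let $\mathbb G$ be the empirical distribution function of the $g_i$ minus its mean. Its oscillation over a deterministic interval of length $d$ is $O_P(\sqrt{d/n})$. Apply \eqref{eq:sureerr} with the constant signal $m$ and the noise level $\hs_0$. Uniformly for $|\tau-\tau^*|\le n^{-1/3}$,
\[
\hat R_0(\tau)-\hat R_0(\tau^*)=O_P(|\tau-\tau^*|^2)+o_P(n^{-2/3})
+2\hs_0^2\Big[\mathbb G\Big(\frac{-s-m}{\hs_0}\Big)-\mathbb G\Big(\frac{s-m}{\hs_0}\Big)\Big]_{s=\tau^*}^{s=\tau}.
\]
If $\hat\tau^0-\tau^*=o_P(n^{-1/3})$, this difference is $o_P(n^{-2/3})$ at $\tau=\hat\tau^0$. At $\tau=\tau^*+n^{-1/3}$, replacing $(m,\hs_0)$ by $(1,\sigma_0)$ costs $O_P(n^{-3/4})$. The bracket then becomes $-1/n$ times a centered binomial variable with variance of order $n^{2/3}$. By the central limit theorem, the difference is below $-n^{-2/3}$ with probability bounded away from zero. This contradicts the minimality of $\hat\tau^0$.

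For the second assertion, let $\mathcal E(g;m,\sigma,\tau)=(\eta(m+\sigma g;\tau)-1)^2$. This function is locally Lipschitz in its parameters, with a square-integrable Lipschitz constant. Its empirical process is therefore asymptotically equicontinuous \cite[Chapter 19]{vdV}. Its mean is smooth, and its derivative in $\tau$ vanishes at $(1,\sigma_0,\tau^*)$. Theorem~\ref{thm:tune} gives $(\hat\tau^0-\tau^*)^2=o_P(n^{-1/2})$. So, for some constants $c_1,c_2\in\R$,
\[
\frac1p\|\beta^1-\beta_o\|_2^2=\frac1p\sum_i\mathcal E(g_i;1,\sigma_0,\tau^*)+c_1(m-1)+c_2(\hs_0-\sigma_0)+o_P(n^{-1/2}).
\]
Up to $o_P(n^{-1/2})$, this is a function of $X\one$ plus an independent average of the iid variables $\mathcal E(g_i;1,\sigma_0,\tau^*)-c_1\sigma_0g_i$. These variables are not constant, and the central limit theorem finishes the proof. \qed

\subsection{Proofs of Theorem \ref{thm:lasso} and Corollary \ref{cor:limits}}\label{sec:pflasso}

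\subsubsection{The optimal regularization parameter}
By \eqref{eq:contract}, $\sigma_t$ converges geometrically to the unique fixed point $\sigma_\infty$ of $S$, and $b_\infty:=b(\sigma_\infty,\tau_\infty)\le1-c$. Lemma~\ref{lem:risk}(a) gives $\tau_\infty\ge c$. So $\lambda_*\ge c$, and $(\sigma_\infty,\tau_\infty)$ solves \eqref{eq:lasso} for $\lambda_*$. Any solution of \eqref{eq:lasso}, for any $\lambda$, has $\sigma\ge S(\sigma)$ and hence $\sigma\ge\sigma_\infty$. Its risk is $\delta(\sigma^2-\sigma_w^2)$, so $\lambda_*$ is optimal.

Let $\Delta=\eps^{2/3}$. By Section~\ref{sec:pftune} and Theorem~\ref{thm:se}(i),
\begin{equation}\label{eq:late}
(\hs_s,\ \hat\tau^s,\ \|\beta^{s+1}\|_0/n)=(\sigma_\infty,\tau_\infty,b_\infty)+O(\Delta)\qquad(s\ge C\log n).
\end{equation}
This proves the bound on $\hat\lambda^t$.

\subsubsection{Distance to the LASSO solution}
Let $t$ be so large that \eqref{eq:late} holds for $s\ge t-2L$. Take the run in \eqref{eq:sync} with $j=t-2L$. By Lemma~\ref{lem:defect},
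\[
v^{s+1}=\big(\omega_s-\Lambda f(\Gamma v^s)\big)/r_{\theta_s}+O(\eps).
\]
Consecutive controls differ by $O(\Delta)$. The last bound in Lemma~\ref{lem:gauss}(b) therefore gives
\[
\|v^{s+1}-v^s\|\le(a_{\theta_s}+o(1))\|v^s-v^{s-1}\|+C\Delta .
\]
By Lemma~\ref{lem:prod}, $\|v^t-v^{t-1}\|\le C\Delta$. Since $h^s=\Gamma v^s+O(\eps)$, it follows from \eqref{eq:sync} and \eqref{eq:late} that $z^t-z^{t-1}$ and $u^t-u^{t-1}$ are $O(\Delta)$.

The vector $\varsigma=(u^{t-1}-\beta^t)/\hat\tau^{t-1}$ is a subgradient of $\|\cdot\|_1$ at $\beta^t$. By \eqref{eq:amp},
\[
X^*(y-X\beta^t)=(1-b_\infty)(u^t-\beta^t)+O(\Delta)=\lambda_*\varsigma+O(\Delta).
\]
Let $\mathcal T=\{i:|u_i^{t-1}|>(1-\kappa)\hat\tau^{t-1}\}$. For a small constant $\kappa>0$, Theorem~\ref{thm:se}(i) gives $|\mathcal T|\le(1-2\kappa)n$. Outside $\mathcal T$ we have $\beta_i^t=0$ and $|\varsigma_i|\le1-\kappa$. Put $d=\hat\beta^{\lambda_*}-\beta^t$. Comparing the LASSO objective at the two points gives
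\begin{equation}\label{eq:basic}
\tfrac12\|Xd\|^2+\lambda_*\kappa\,\|d_{\mathcal T^c}\|_1/n\le C\Delta\|d\| .
\end{equation}
Form $\mathcal T'$ by adding to $\mathcal T$ the positions of the $\lfloor\kappa n\rfloor$ largest remaining entries of $|d|$, or all of them if there are fewer. Then $\|d_{\mathcal T'^c}\|\le C\|d_{\mathcal T^c}\|_1/n\le C\Delta\|d\|$.

With probability at least $1-e^{-cn}$, we have $\|Xq\|\ge c_2\|q\|$ for all $q$ with at most $(1-\kappa)n$ nonzero entries. Indeed, $\bP(\|Xq\|\le s)\le(Cs)^n$ for a fixed unit vector $q$. On the event $\|X\|\le C$, a $c_2$-net then bounds the failure probability by $2^p(3/c_2)^{(1-\kappa)n}(Cc_2)^n$, which is exponentially small for small $c_2$.

Applying this to $d_{\mathcal T'}$ gives $\|Xd\|\ge c\|d\|$. Now \eqref{eq:basic} gives $\|d\|\le C\Delta$, which proves Theorem~\ref{thm:lasso}.

\subsubsection{Exchange of limits}
For large $p$, the converging sequence satisfies the assumptions of Theorem~\ref{thm:tune} with a fixed $K$. By the Borel--Cantelli lemma, its bounds hold almost surely for all large $p$. The error $\eta(B+\sigma W;\tau)-B$ is $1$-Lipschitz in $B$, and the law of $B$ converges in the quadratic Wasserstein distance. So $\sqrt R$ converges uniformly, and $S$ converges uniformly on compact sets. By \eqref{eq:Q}, so does $\tau^*(\cdot)$.

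The contraction in \eqref{eq:contract} then shows that the solution of \eqref{eq:se} converges to its limiting version uniformly in $t$. Its limiting risk $R(\sigma_\infty,\tau_\infty)$ is the least risk allowed by \eqref{eq:lasso}, as shown above. This proves the corollary. \qed

\subsection{Proof of Theorem \ref{thm:exact}}\label{sec:pfexact}
Let $\sigma\le2\sigma_0$. By \eqref{eq:signal}, Lemma~\ref{lem:risk} applies with constants that do not depend on $\sigma$. At unit noise level, the risk of soft thresholding at $\alpha$ is at most $1+\alpha^2$ for every mean. Hence $\bar R(\alpha^*)\le M(s_0)$. For $\vartheta\le1$ and $\alpha=\alpha^*+\vartheta+o(1)$, parts (a) and (b) of that lemma give
\[
c\le\bar R(\alpha)\le M(s_0)+C\vartheta^2,\qquad \frac{\bP(|\mu+W|>\alpha)}{\bar R(\alpha)}\le1-c\vartheta^2,
\]
where $c$ and $C$ depend only on $K$. Since $w=0$, we have $\Psi(\sigma,\alpha\sigma)/\sigma^2=\bar R(\alpha)/\delta$, and the last ratio is the square of the factor in Definition~\ref{def:stable}.

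Choose $C_0$ large, and then $\vartheta_0$ so small that $\varrho<1$. Apply Theorem~\ref{thm:se} with $\rho^2=1-c\vartheta^2$ and a large constant in place of $K$. Suppose that the thresholds are stable up to time $t$ and that $\hs_t\le2\sigma_0$, as is true for $t=0$. Lemma~\ref{lem:sure} gives $\tau^t/\hs_t=\alpha^*+\vartheta+o(1)$. By the inequalities above, the thresholds are stable up to time $t+1$. Theorem~\ref{thm:se}(ii) then gives
\[
\max\big(\hs_{t+1}^2,\ \|\beta^{t+1}-\beta_o\|^2\big)\le\big(M(s_0)/\delta+C\vartheta^2+o(1)\big)\hs_t^2\le\varrho\,\hs_t^2 .
\]
The induction continues for all $t$. Since $\hs_0^2\le2\|\beta_o\|^2$, the theorem follows. \qed

\section{Conclusions}
For Gaussian matrices, state evolution describes soft thresholding AMP at every iteration, under any stable choice of thresholds. With noisy measurements the unsmoothed SURE rule is stable, and its accuracy over an infinite horizon has the same exponents as at the first step.

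Several questions remain. We have not optimized the logarithms, and the proof relies on the Gaussian law of $X$. In the noisy case we show that the iterates stay near the LASSO solution, not that they converge. In the noiseless case our stability margin vanishes at $\vartheta=0$, so exact recovery with the unmodified SURE threshold is still open.

\end{document}
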